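\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{\mathcal K}
\newcommand{\Min}{\mathcal M}

\title{Stable rotating gaseous stars for every adiabatic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider axisymmetric steady states of the Euler--Poisson system with prescribed mass and prescribed distribution of angular momentum. For the pressure law $P=\rho^\gamma$, the variational theory of Auchmuty and Beals requires $\gamma>4/3$. Below this exponent the non-rotating stars are unstable, and for $\gamma\le6/5$ none of them has compact support. We show that the energy is bounded from below for every $\gamma>1$, provided that the angular momentum does not vanish on the axis faster than in a rigid rotation. For $1<\gamma<4/3$, every sufficiently small positive multiple of such a distribution is carried by a compactly supported star of least energy, and the set of these stars is nonlinearly stable under axisymmetric perturbations, in the usual conditional sense. The same conclusions hold, with no smallness assumption, for white dwarfs of arbitrary mass. We also prove a bound, uniform in time, which prevents the concentration of mass in axisymmetric rotating flows.
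\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Euler--Poisson system
\begin{equation}\label{eq:EP}
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho v)=0,\\
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)+\nabla P(\rho)=\rho\nabla\Phi_\rho,
\end{cases}
\qquad \Phi_\rho=\frac1{|x|}*\rho\quad\text{in }\R^3,
\end{equation}
is the classical model of a gaseous star with density $\rho$, velocity $v$ and pressure $P(\rho)$. The main examples are the polytropes $P(\rho)=\rho^\gamma$, $\gamma>1$, and the white dwarfs, whose pressure behaves like $\rho^{5/3}$ at low density and like $\rho^{4/3}$ at high density.

Two exponents govern the stars at rest. A polytrope has compactly supported equilibria exactly when $\gamma>6/5$ \cite{Cha}. These are stable if $\gamma>4/3$ \cite{Rein} and unstable if $6/5<\gamma<4/3$ \cite{Lin,Jang}. For $\gamma<4/3$ the gravitational energy beats the internal energy under compression, and there are solutions which collapse in finite time \cite{GHJ,GHJS}. White dwarfs lie on the borderline, and have equilibria at rest only below the Chandrasekhar mass \cite{Cha,LY}.

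Astrophysicists have long expected rotation to move these thresholds \cite{Led,OB,Tas}. This raises two questions. Are there nonlinearly stable rotating stars with $\gamma<4/3$? And how far down in $\gamma$ do they exist? We prove that, within axial symmetry, they exist for every $\gamma>1$.

\medskip

We write $x=(x',z)$ and $r=|x'|$, and we denote by $e_r,e_\varphi,e_3$ the cylindrical frame. All densities are nonnegative and axisymmetric. We put
\[
m_\rho(s)=\int_{\{r<s\}}\rho\dd x .
\]
Following Auchmuty and Beals \cite{AB}, we fix the mass $M>0$ and prescribe the square $L$ of the specific angular momentum as a function of $m_\rho$. A \emph{rotating star} is then a steady solution of \eqref{eq:EP} with velocity
\[
v_\rho=\frac{\sqrt{L(m_\rho(r))}}{r}\,e_\varphi ,
\]
that is, a solution of
\begin{equation}\label{eq:steady}
\nabla P(\rho)=\rho\nabla\Phi_\rho+\rho\,\frac{L(m_\rho(r))}{r^3}\,e_r .
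\end{equation}
Our standing assumptions are the following.
\begin{itemize}
\item[\textbf{(P)}] $P\in C([0,\infty))\cap C^1((0,\infty))$, $P(0)=0$, $P'>0$ and $\int_0^1P(s)s^{-2}\dd s<\infty$. There are $\gamma>1$ and $c>0$ such that $P(s)\ge cs^\gamma$ for $s\ge1$.
\item[\textbf{(L)}] $L\in C([0,M])$ is nondecreasing, $L(0)=0$, and $L(m)\ge c_0m^2$ for some $c_0>0$.
\end{itemize}
The exponent $2$ in (L) is the natural one. If a bounded star rotates rigidly with angular velocity $\omega\neq0$, then $L=\omega^2r^4$ while $m_\rho(r)\le Cr^2$.

With $A(s)=s\int_0^sP(t)t^{-2}\dd t$, the internal, rotational and gravitational energies are
\[
U(\rho)=\int A(\rho),\qquad
T(\rho)=\frac12\int\rho\,\frac{L(m_\rho(r))}{r^2},\qquad
W(\rho)=\frac12\int\rho\,\Phi_\rho .
\]
We minimize $E=U+T-W$ over the class
\[
\K=\left\{\rho\ \Big|\ \int\rho\le M,\ U(\rho)+T(\rho)<\infty\right\}.
\]
Let $e=\inf_\K E$, and let $\Min$ be the set of minimizers. It is invariant under vertical translations. For $P(s)=s^{4/3}$ we denote by $M_{\mathrm{ch}}$ the Chandrasekhar mass, namely the largest mass up to which $W\le U$ holds for all densities \cite{LY}.

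\begin{theorem}[existence]\label{thm:existence}
Assume \textup{(P)} and \textup{(L)}. Then $e>-\infty$. Suppose in addition that one of the following conditions holds.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $P(s)=O(s^{\gamma_1})$ as $s\to\infty$ for some $\gamma_1<4/3$, and $L=\kappa L_0$, where $L_0$ satisfies \textup{(L)} and $0<\kappa<\kappa_0$. Here $\kappa_0>0$ depends on $P$, $M$ and $L_0$.
\item $P(s)=o(s^{4/3})$ as $s\to0$.
\item $P(s)=s^{4/3}$ and $M>M_{\mathrm{ch}}$.
\item $L(m)/m^2$ is nonincreasing and $e<0$.
\end{enumerate}
Then $e<0$ and $\Min\ne\emptyset$. Every $\rho\in\Min$ is continuous, has compact support and mass $M$, and after a vertical translation it is even in $z$ and nonincreasing in $|z|$. The pair $(\rho,v_\rho)$ is a steady distributional solution of \eqref{eq:EP}. If $L(m)\le Cm^2$, then the angular velocity is bounded, $P(\rho)\in C^1(\R^3)$, and \eqref{eq:steady} holds pointwise.
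\end{theorem}

Case (a) contains all polytropes with $1<\gamma<4/3$, with any mass. Case (b) contains the polytropes with $\gamma>4/3$ and the white dwarfs, again with any mass. The condition in (c) is sharp: if $M\le M_{\mathrm{ch}}$, then $E(\rho)>0$ for every nonzero $\rho\in\K$.

\medskip

To discuss the dynamics, we call \emph{state} an axisymmetric pair $(\rho,v)$ with $0<\int\rho<\infty$ and $U(\rho)+\int\rho|v|^2<\infty$. Its energy is
\[
\mathcal E(\rho,v)=\frac12\int\rho|v|^2+U(\rho)-W(\rho),
\]
and its specific angular momentum is $\ell=r\,v\cdot e_\varphi$. Let $j_{\rho,v}\colon(0,1)\to\R$ be the nondecreasing rearrangement of $\ell$ with respect to the probability measure $\rho\dd x/\int\rho$. For a rotating star, $j_{\rho,v}(q)=\sqrt{L(Mq)}$.

Along a smooth axisymmetric solution of \eqref{eq:EP} one has $\partial_t\ell+v\cdot\nabla\ell=0$, so that $j_{\rho,v}$ does not depend on time. We say that a weak solution is \emph{admissible} if it is a state at every time, its mass and its function $j_{\rho,v}$ are conserved, and its energy never exceeds the initial value.

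\begin{theorem}[nonlinear stability]\label{thm:stability}
Assume \textup{(P)}, \textup{(L)} and one of \textup{(a)--(d)}. For every $\varepsilon>0$ there is $\delta>0$ such that every state with
\begin{equation}\label{eq:close}
\left|\int\rho-M\right|\le\delta,\qquad
j_{\rho,v}(q)\ge(1-\delta)\sqrt{L(Mq)}\ \text{ on }(0,1),\qquad
\mathcal E(\rho,v)\le e+\delta
\end{equation}
satisfies
\begin{equation}\label{eq:dist}
\inf_{\rho_*\in\Min}\left(\|\rho-\rho_*\|_{L^1}+\|\rho-\rho_*\|_{L^\gamma}+\left\|\sqrt\rho\,v-\sqrt{\rho_*}\,v_{\rho_*}\right\|_{L^2}\right)<\varepsilon .
\end{equation}
In particular, an admissible solution whose initial datum satisfies \eqref{eq:close} satisfies \eqref{eq:dist} as long as it exists.
\end{theorem}

The perturbation may change the mass and the distribution of angular momentum, and $\ell$ need not be constant on cylinders or monotone in $r$. Our last result concerns data which are far from equilibrium.

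\begin{theorem}[no concentration of mass]\label{thm:nocollapse}
Assume \textup{(P)}. Consider an admissible solution whose initial datum satisfies $j_{\rho,v}(q)\ge c_1q$ for some $c_1>0$. There is a constant $C$, independent of time, such that
\[
\int\rho|v|^2+U(\rho)+W(\rho)\le C,\qquad m_\rho(s)\le Cs^{2/3}\quad\text{for all }s>0 .
\]
\end{theorem}

The hypothesis holds whenever the initial density is bounded with compact support and the initial angular velocity is bounded below by a positive constant, however small. Such a flow cannot accumulate mass at a point, as the radial solutions of \cite{GHJ} do. For $8/7<\gamma<4/3$ it cannot develop the final profile $|x|^{-2/(2-\gamma)}$ of the self-similar collapse \cite{GHJS} either, since $3-\frac2{2-\gamma}<\frac23$.

\bigskip

Rotating stars have been constructed by two methods. The variational method was introduced in \cite{AB} and developed, among others, in \cite{CF,FT,Lions,Li,McC}. For polytropes it has been used in the range $\gamma>4/3$, where the Hardy--Littlewood--Sobolev inequality controls $W$ by $U$. Friedman and Turkington \cite{FT} obtained rotating white dwarfs of large mass under suitable assumptions on the angular momentum. The idea that rotation can take over the role of the pressure is therefore an old one; it is also behind the numerical models of Ostriker and Bodenheimer \cite{OB}. The conditional nonlinear stability of minimizers is due to Rein \cite{Rein} without rotation, and to Luo and Smoller \cite{LS1,LS2} with rotation. The latter papers treat $\gamma>4/3$, and laws of white dwarf type below a critical mass.

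The second method starts from a star at rest. It goes back to Lichtenstein \cite{Lic} and Heilig \cite{Hei}. Jang and Makino \cite{JM} and Strauss and Wu \cite{SW1} used it to obtain slowly rotating stars with exponents down to $6/5$, this value being excluded, and global branches were constructed in \cite{SW2,SW3}. Lin and Wang \cite{LW} proved a sharp criterion for the linear axisymmetric stability of rotating stars. For $6/5<\gamma<4/3$ the branches issue from an unstable star, and for $\gamma\le6/5$ there is no compactly supported star to start from. We are not aware of an earlier proof of nonlinear stability for a rotating polytrope with $\gamma<4/3$, or for a white dwarf above the Chandrasekhar mass.

\medskip

Our starting point is the inequality
\begin{equation}\label{eq:intro-key}
W(\rho)\le C+C\,(1+T(\rho))^{1/2}\,\|\rho\|_{L^\gamma}^{1/4},
\end{equation}
valid for every $\gamma>1$. An axisymmetric density can concentrate only on the axis or along circles. The first kind of concentration is paid for by $T$. The second is a two-dimensional phenomenon, and the gain in $W$ is so weak that any power $\gamma>1$ controls it.

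Two further difficulties appear when $\gamma<4/3$. The Euler--Lagrange equation is Sobolev supercritical if $\gamma<6/5$, so boundedness of the density does not follow from a bootstrap. We obtain it by absorbing the gravitational potential into the centrifugal one. Moreover, an atmosphere with the algebraic tail $\rho\asymp|x|^{-1/(\gamma-1)}$ now has finite mass. The usual proof that the star is bounded and keeps all its mass therefore fails, and cases (a) and (d) need separate arguments.

The results have some limitations. As in \cite{Rein,LS1,LS2}, stability is conditional on the existence of admissible solutions, which we do not prove. It concerns the set $\Min$, since uniqueness of minimizers is not known. It is restricted to axisymmetric perturbations. Finally, we do not determine the topology of the support, which may contain rings.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects elementary facts on the three energies. Section~\ref{sec:key} proves \eqref{eq:intro-key}, and Section~\ref{sec:compact} studies minimizing sequences. Section~\ref{sec:EL} treats the Euler--Lagrange equation and completes the proof of Theorem~\ref{thm:existence}. Theorems~\ref{thm:stability} and~\ref{thm:nocollapse} are proved in Section~\ref{sec:dynamics}.

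\section{Preliminaries on the energy}\label{sec:prelim}

We write $\rho(S)=\int_S\rho$, and we drop the subscript in $m_\rho$ and $\Phi_\rho$ when the density is clear. By (P), the function $A$ is strictly convex and of class $C^1$ on $[0,\infty)$, with $A(0)=A'(0)=0$ and $sA'(s)-A(s)=P(s)$. Hence
\begin{equation}\label{eq:A}
A'(s)\ge cs^{\gamma-1}\quad(s\ge1),\qquad s^\gamma\le C\,(s+A(s))\quad(s\ge0).
\end{equation}
In particular $\|\rho\|_{L^\gamma}\le C(1+U(\rho))$ on $\K$.

Put $\Lambda(m)=\int_0^mL$. Since $\frac1{2r^2}=\int_r^\infty s^{-3}\dd s$ and $m_\rho$ is absolutely continuous, Fubini's theorem gives
\begin{equation}\label{eq:T}
T(\rho)=\int_0^\infty\Lambda(m_\rho(s))\,\frac{\dd s}{s^3}.
\end{equation}
Similarly,
\begin{equation}\label{eq:W}
\Phi_\rho(x)=\int_0^\infty\rho(B_s(x))\,\frac{\dd s}{s^2},\qquad
W(\rho)=\frac12\int_0^\infty D_\rho(s)\,\frac{\dd s}{s^2},
\end{equation}
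where
\[
D_\rho(s)=\int\rho(x)\,\rho(B_s(x))\dd x\le M^2 .
\]

\begin{lemma}\label{lem:axis}
Let $\rho\in\K$ and $\tau=6T(\rho)/c_0$. Then
\[
m_\rho(s)\le\tau^{1/3}s^{2/3}\quad\text{for all }s>0,\qquad \int\rho\,r^{-1/2}\le4(M\tau)^{1/4}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:T} and monotonicity, $T(\rho)\ge\Lambda(m(s))/(2s^2)\ge c_0m(s)^3/(6s^2)$. This is the first bound. It implies
\[
\int\rho\,r^{-1/2}=\frac12\int_0^\infty m(s)\,\frac{\dd s}{s^{3/2}}
\le\frac12\int_0^\infty\min\{M,\tau^{1/3}s^{2/3}\}\,\frac{\dd s}{s^{3/2}}=4(M\tau)^{1/4}.\qedhere
\]
\end{proof}

We shall also use the classical two-point rearrangement \cite{BT}. Let $H=\{z<h\}$, let $\bar x=(x',2h-z)$, and put $\bar\rho(x)=\rho(\bar x)$. Define $\rho^H=\max\{\rho,\bar\rho\}$ on $H$ and $\rho^H=\min\{\rho,\bar\rho\}$ outside $H$.

\begin{lemma}\label{lem:polar}
Let $\rho\in\K$ with $W(\rho)<\infty$, and let $g=\rho-\bar\rho$. Then $\rho^H\in\K$ and
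\[
E(\rho)-E(\rho^H)=\int_H\int_H\left(\frac1{|x-y|}-\frac1{|x-\bar y|}\right)g_+(x)\,g_-(y)\dd x\dd y .
\]
The kernel in parentheses is positive on $H\times H$.
\end{lemma}
\begin{proof}
The rearrangement only exchanges values on the same vertical line, so it preserves $U$, $m_\rho$ and $T$. Put $k=|x-y|^{-1}$, $\bar k=|x-\bar y|^{-1}$ and $f=\rho+\bar\rho$. Then
\[
W(\rho)=\frac14\int_H\int_H\left[(k+\bar k)f(x)f(y)+(k-\bar k)g(x)g(y)\right]\dd x\dd y .
\]
Passing to $\rho^H$ leaves $f$ unchanged and replaces $g$ by $|g|$ on $H$. The formula follows from $|g(x)||g(y)|-g(x)g(y)=2g_+(x)g_-(y)+2g_-(x)g_+(y)$.
\end{proof}

\section{The gravitational energy of an axisymmetric density}\label{sec:key}

For $x=(x',z)$ and $s>0$, let $\Theta(x,s)$ be the union of all the rotations of $B_s(x)$ around the axis. We set
\[
\beta=\frac{\gamma-1}{2\gamma}\in\left(0,\frac12\right).
\]

\begin{lemma}\label{lem:ring}
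Let $\rho\in\K$, $R=r+s$ and $\Theta=\Theta(x,s)$. Then $\Theta\subset B_R(ze_3)$, and
\begin{equation}\label{eq:ring}
\rho(B_s(x))\le\frac{3s}{R}\,\rho(\Theta),\qquad
\rho(\Theta)\le m_\rho(R),\qquad
\rho(\Theta)\le\|\rho\|_{L^\gamma}\,(2\pi^2Rs^2)^{2\beta}.
\end{equation}
\end{lemma}
\begin{proof}
The ball $B_R(ze_3)$ is rotation invariant and contains $B_s(x)$. This gives the inclusion and the second inequality. The meridian section of $\Theta$ lies in a disc of radius $s$, so $|\Theta|\le2\pi^2Rs^2$, and the third inequality is H\"older's.

The first inequality is trivial if $s\ge r/2$, because then $3s\ge R$. If $s<r/2$, the ball $B_s(x)$ lies in a wedge of opening $2\arcsin(s/r)\le\pi s/r$ whose edge is the axis. By axial symmetry it carries at most the fraction $s/(2r)\le3s/R$ of the mass of $\Theta$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\rho\in\K$ and $\tau=6T(\rho)/c_0$. For all $a,s>0$,
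\begin{equation}\label{eq:D1}
D_\rho(s)\le12M^{1/4}\tau^{1/2}\,s\sup_{r+s\le a}\rho(\Theta(x,s))^{1/4}
+3Ms\sup_{r+s>a}\frac{\rho(\Theta(x,s))}{r+s},
\end{equation}
where the suprema are taken over $x$ and an empty supremum is zero. Consequently, with $C=C(M,\gamma)$,
\begin{equation}\label{eq:D2}
D_\rho(s)\le C\,(1+\tau)^{1/2}\,\|\rho\|_{L^\gamma}^{1/4}\,s^{1+\beta}.
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:ring} and~\ref{lem:axis},
\[
\rho(B_s(x))\le\frac{3s}R\,m(R)^{3/4}\rho(\Theta)^{1/4}\le3s\,\tau^{1/4}r^{-1/2}\rho(\Theta)^{1/4}.
\]
We multiply by $\rho(x)$, integrate over $\{r+s\le a\}$, and use the second bound of Lemma~\ref{lem:axis}. This gives the first term of \eqref{eq:D1}. On $\{r+s>a\}$ we use the first inequality in \eqref{eq:ring} directly, and obtain the second term.

Now take $a=1$. By \eqref{eq:ring}, $\rho(\Theta)^{1/4}\le C\|\rho\|_{L^\gamma}^{1/4}R^{\beta/2}s^\beta$, which bounds the first supremum by $C\|\rho\|_{L^\gamma}^{1/4}s^\beta$. The second one obeys the same bound, because $\rho(\Theta)\le M^{3/4}\rho(\Theta)^{1/4}$ and $R^{\beta/2-1}\le1$ for $R>1$.
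\end{proof}

\begin{corollary}\label{cor:coercive}
Inequality \eqref{eq:intro-key} holds on $\K$, and
\begin{equation}\label{eq:coercive}
W(\rho)\le C\,(1+U(\rho)+T(\rho))^{3/4}.
\end{equation}
In particular $e>-\infty$, and $U+T$ is bounded along every minimizing sequence.
\end{corollary}
\begin{proof}
In \eqref{eq:W} use \eqref{eq:D2} for $s<1$ and $D_\rho\le M^2$ for $s\ge1$. Then recall that $\|\rho\|_{L^\gamma}\le C(1+U(\rho))$.
\end{proof}

\section{Minimizing sequences}\label{sec:compact}

For the proof of stability we need to control all minimizing sequences, not only the symmetric ones. We follow the concentration-compactness scheme of Lions \cite{Lions}. Splitting is excluded by a rearrangement, in the spirit of Burchard and Guo \cite{BG}, so that no homogeneity of $L$ is required.

\begin{proposition}\label{prop:compact}
Assume $e<0$, and let $(\rho_k)\subset\K$ be a minimizing sequence. Up to a subsequence and to vertical translations, $\rho_k$ converges weakly in $L^\gamma$ to some $\rho\in\Min$, and
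\[
U(\rho_k)\to U(\rho),\qquad T(\rho_k)\to T(\rho),\qquad W(\rho_k)\to W(\rho).
\]
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:coercive} and \eqref{eq:D2}, the sequence is bounded in $L^\gamma$ and
\begin{equation}\label{eq:dominated}
s^{-2}D_{\rho_k}(s)\le C\min\{s^{\beta-1},s^{-2}\}.
\end{equation}
The right-hand side is integrable on $(0,\infty)$. We also note from \eqref{eq:ring} that
\begin{equation}\label{eq:nearaxis}
\rho_k(B_s(x))\ge b>0\quad\Longrightarrow\quad|x'|\le3Ms/b .
\end{equation}

\emph{Step 1: no vanishing.} If $\sup_x\rho_k(B_1(x))\to0$, then $D_{\rho_k}(s)\to0$ for every $s$. By \eqref{eq:dominated} we get $W(\rho_k)\to0$, which contradicts $e<0$. In view of \eqref{eq:nearaxis}, after passing to a subsequence and translating vertically, there are $R,b>0$ such that $\rho_k(B_R(0))\ge b$ for all $k$.

\emph{Step 2: no splitting.} We claim that for every $s>0$
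\begin{equation}\label{eq:nosplit}
\lim_{S\to\infty}\ \limsup_{k\to\infty}\ \sup_{|x|>S}\rho_k(B_s(x))=0 .
\end{equation}
Suppose that this fails, and write $B(h)=B_R(he_3)$. We use \eqref{eq:nearaxis}, enlarge $R$, decrease $b$, and reverse the $z$-axis if necessary. Along a subsequence we then have
\[
\rho_k(B(0))\ge b,\qquad \rho_k(B(h_k))\ge b,\qquad h_k\to+\infty .
\]
Fix an integer $N>4M/b$. The balls $B(2Ri)$, $1\le i\le N$, are disjoint, and so are the balls $B(h_k+2Ri)$. In each family at most $2M/b$ balls have mass larger than $b/2$. Hence there is $d_k\in[2R,2RN]$ with
\[
\rho_k(B(d_k))\le b/2,\qquad \rho_k(B(h_k+d_k))\le b/2 .
\]
Let $H=\{z<(h_k+d_k)/2\}$, which contains $B(0)$ and $B(d_k)$ for large $k$. The reflection in $\partial H$ maps $B(0)$ to $B(h_k+d_k)$, and $B(d_k)$ to $B(h_k)$. Thus $g=\rho_k-\bar\rho_k$ satisfies $\int_{B(0)}g_+\ge b/2$ and $\int_{B(d_k)}g_-\ge b/2$. By Lemma~\ref{lem:polar},
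\[
E(\rho_k)-e\ge E(\rho_k)-E(\rho_k^H)\ge\frac{b^2}4\left(\frac1{2R(N+1)}-\frac1{h_k-2R}\right).
\]
The left-hand side tends to zero and the right-hand side has a positive limit. This proves \eqref{eq:nosplit}.

\emph{Step 3: passage to the limit.} Along a subsequence $\rho_k\rightharpoonup\rho$ in $L^\gamma(\R^3)$, and therefore $\rho_k\otimes\rho_k\rightharpoonup\rho\otimes\rho$ in $L^\gamma(\R^6)$. So the integrals of $\rho_k\otimes\rho_k$ over the bounded set $\{|x|\le S,\ |x-y|<s\}$ converge. The remaining part of $D_{\rho_k}(s)$ is at most $M\sup_{|x|>S}\rho_k(B_s(x))$. By \eqref{eq:nosplit} we get $D_{\rho_k}(s)\to D_\rho(s)$, and by \eqref{eq:dominated} we get $W(\rho_k)\to W(\rho)$.

By convexity, $U(\rho)\le\liminf U(\rho_k)$. We also have $m_\rho(s)\le\liminf m_{\rho_k}(s)$, so \eqref{eq:T} and Fatou's lemma give $T(\rho)\le\liminf T(\rho_k)$. Hence $\rho\in\K$ and $E(\rho)\le e$. It follows that $\rho\in\Min$, and that both $U(\rho_k)$ and $T(\rho_k)$ converge to the stated limits.
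\end{proof}

At this stage the limit could have mass smaller than $M$. This is ruled out in the next section.

\section{The Euler--Lagrange equation}\label{sec:EL}

\subsection{Boundedness of minimizers}

For $\rho\in\K$ and $r>0$ we introduce the centrifugal potential
\[
J(r)=\int_r^\infty L(m_\rho(s))\,\frac{\dd s}{s^3}\le\frac{L(M)}{2r^2}.
\]

\begin{lemma}\label{lem:EL}
Assume $e<0$, and let $\rho\in\Min$. There is $\mu\ge0$ such that
\begin{equation}\label{eq:EL}
A'(\rho)=(\Phi-J-\mu)_+\qquad\text{a.e. in }\R^3 .
\end{equation}
If $\int\rho<M$, then $\mu=0$.
\end{lemma}
\begin{proof}
This is the argument of \cite{AB}. Put $G=A'(\rho)+J-\Phi$ and $Q_n=\{r>1/n,\ |x|<n,\ \rho\le n\}$. Let $\psi$ be bounded, axisymmetric, zero outside $Q_n$, and nonnegative where $\rho<1/n$. Assume that $\int\psi\le0$, or that $\int\rho<M$. Then $\rho+t\psi\in\K$ for small $t>0$. Since $m_\psi(s)=0$ for $s\le1/n$, we may differentiate \eqref{eq:T} at $t=0$, and the result is $\int_0^\infty L(m_\rho)\,m_\psi\,s^{-3}\dd s=\int J\psi$. Minimality therefore gives $\int G\psi\ge0$.

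Since $e<0$, we have $\rho\ne0$. Take axisymmetric sets $S_1\subset Q_n\cap\{\rho\ge1/n\}$ and $S_2\subset Q_n$ of positive measure. The choice $\psi=\mathbf 1_{S_2}/|S_2|-\mathbf 1_{S_1}/|S_1|$ shows that the mean of $G$ on $S_1$ does not exceed its mean on $S_2$. Hence there is $\mu\in\R$ with $G\ge-\mu$ a.e., and $G=-\mu$ a.e.\ on $\{\rho>0\}$. This is \eqref{eq:EL}. The choice $\psi=-\mathbf 1_{S_1}$ gives $\mu\ge0$. If $\int\rho<M$, the choice $\psi=\mathbf 1_{S_1}$ gives $\mu\le0$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Assume $e<0$. Then every $\rho\in\Min$ is bounded.
\end{proposition}
\begin{proof}
Let $\theta=\min\{1/3,(\gamma-1)/4\}$. We split the integral for $\Phi(x)$ in \eqref{eq:W} at $s=r$.

\emph{Step 1: large balls.} For $s\ge r$ we have $\rho(B_s(x))\le m(2s)$. Moreover,
\[
\frac{2m(t)}{t^2}\le\frac{c_0m(t)^2}{2t^3}+\frac2{c_0t}\le\frac{L(m(t))}{2t^3}+\frac2{c_0t}.
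\]
We use this for $t\le1$, and $m\le M$ for $t>1$. We obtain
\[
\int_r^\infty\rho(B_s(x))\,\frac{\dd s}{s^2}\le\int_{2r}^\infty\frac{2m(t)}{t^2}\dd t\le\frac12J(r)+C\left(1+\log_+\frac1r\right).
\]

\emph{Step 2: small balls.} For $s<r$, the inequalities \eqref{eq:ring} give
\[
\rho(B_s(x))\le C\,\frac sr\,m(2r)^{1-\theta}(rs^2)^{2\beta\theta},
\]
and hence
\[
\int_0^r\rho(B_s(x))\,\frac{\dd s}{s^2}\le C\,m(2r)^{1-\theta}\,r^{6\beta\theta-1}.
\]
For $r\ge1$ this is bounded, because $6\beta\theta\le1$. For $r<1$ we use $J(r)\ge c_0m(2r)^2/(8r^2)$ and Young's inequality, and bound it by
\[
C\,J(r)^{(1-\theta)/2}\,r^{-\theta}\le\frac12J(r)+Cr^{-2\theta}.
\]

\emph{Step 3: conclusion.} The two steps give $\Phi-J\le C(1+r^{-2\theta})$. By \eqref{eq:EL}, \eqref{eq:A} and the choice of $\theta$, it follows that $\rho\le C(1+r^{-1/2})$. So the $L^2$ norms of $\rho$ on unit balls are uniformly bounded, and
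\[
\Phi(x)\le M+C\|\rho\|_{L^2(B_1(x))}\le C .
\]
A second use of \eqref{eq:EL} shows that $\rho$ is bounded.
\end{proof}

\subsection{Positivity of the multiplier}

\begin{proposition}\label{prop:mu}
Under any of the conditions \textup{(a)--(d)} we have $e<0$, and $\mu>0$ for every $\rho\in\Min$.
\end{proposition}

We shall use the dilations $\sigma_\lambda(x)=\lambda^{-3}\sigma(x/\lambda)$ of a nonzero bounded density $\sigma$, of mass at most $M$, with compact support away from the axis. They belong to $\K$ and satisfy
\begin{equation}\label{eq:scaling}
E(\sigma_\lambda)=\lambda^3\int A(\lambda^{-3}\sigma)+\lambda^{-2}T(\sigma)-\lambda^{-1}W(\sigma).
\end{equation}

\begin{proof}[Proof in cases \textup{(b)} and \textup{(c)}]
In case (b) the first term of \eqref{eq:scaling} is $o(\lambda^{-1})$ as $\lambda\to\infty$, so $e<0$. In case (c) it equals $\lambda^{-1}U(\sigma)$. Since $M>M_{\mathrm{ch}}$, there is a radial density of mass at most $M$ with $U<W$. By truncation we can choose $\sigma$ as above with $U(\sigma)<W(\sigma)$, and large $\lambda$ gives $e<0$ again.

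Suppose that $\mu=0$. For large $|x|$ in the cone $\{|z|\le r\}$ we have $\Phi\ge c/|x|$ and $J\le C/|x|^2$, so that $A'(\rho)\ge c/(2|x|)$ by \eqref{eq:EL}. In both cases $A'(s)\le Cs^{1/3}$ for $s\le1$. Hence $\rho\ge c'|x|^{-3}$ far out in the cone, which contradicts $\rho\in L^1$.
\end{proof}

\begin{proof}[Proof in case \textup{(d)}]
For $\lambda>1$ consider $\rho^\lambda(x',z)=\lambda^{-1}\rho(x'/\lambda,\lambda z)$. This is the image of the measure $\rho\dd x$ under a $\lambda$-Lipschitz map, so it has the same mass and $W(\rho^\lambda)\ge W(\rho)/\lambda$. Moreover $T(\rho^\lambda)=\lambda^{-2}T(\rho)$ and $U(\rho^\lambda)=\lambda\int A(\rho/\lambda)$. We differentiate the resulting upper bound for $E(\rho^\lambda)$ at $\lambda=1$, which is allowed because $\rho\in L^1\cap L^\infty$. By minimality,
\[
\int\rho A'(\rho)\le U-2T+W .
\]
Since $L(m)/m^2$ is nonincreasing, we have $mL(m)\le3\Lambda(m)$. Therefore
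\[
\int\rho J=\int_0^\infty m\,L(m)\,\frac{\dd s}{s^3}\le3T .
\]
Multiplying \eqref{eq:EL} by $\rho$ and integrating, we conclude that
\[
\mu\int\rho=2W-\int\rho J-\int\rho A'(\rho)\ge W-T-U=-e>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof in case \textup{(a)}]
Here $1<\gamma_1<4/3$, all constants are independent of $\kappa$ and of the minimizer, and $\kappa$ is small. The assumption on $P$ gives $A(s)\le C(s+s^{\gamma_1})$ for $s\ge0$, and $A'(s)\le Cs^{\gamma_1-1}$ for $s\ge1$.

\emph{Step 1: bounds on $W$.} Fix $\sigma$, so that $T(\sigma)$ is a constant multiple of $\kappa$, and take $\lambda=2T(\sigma)/W(\sigma)$ in \eqref{eq:scaling}. Since $3(\gamma_1-1)<1$,
\[
e\le C\kappa^{-3(\gamma_1-1)}-\frac{W(\sigma)^2}{4T(\sigma)}\le-\frac c\kappa<0 .
\]
Let $\rho\in\Min$ and $W=W(\rho)$. Then
\begin{equation}\label{eq:Wlower}
W\ge c/\kappa,\qquad U(\rho)+T(\rho)\le W .
\end{equation}
The constant $c_0$ in (L) is proportional to $\kappa$. Hence $1+\tau\le CW/\kappa$ and $\|\rho\|_{L^\gamma}\le CW$. By \eqref{eq:D2},
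\[
D_\rho(s)\le C\kappa^{-1/2}W^{3/4}s^{1+\beta}.
\]
Inserting this in \eqref{eq:W} for $s<1$, and $D_\rho\le M^2$ for $s\ge1$, we find $W\le C\kappa^{-2}$. Consequently $D_\rho(s)\le C\kappa^{-2}s^{1+\beta}$. With $s_0=\kappa^{2/\beta}$, it follows that
\begin{equation}\label{eq:Wmiddle}
W\le C+\int_{s_0}^1D_\rho(s)\,\frac{\dd s}{s^2}.
\end{equation}

\emph{Step 2: if $\mu=0$, small balls on the axis carry little mass.} Assume $\mu=0$, and put $a=\sqrt\kappa$. Given $z_0\in\R$, the set $\{a<r<2a,\ |z-z_0|<a\}$ has volume $6\pi a^3$. It therefore contains a point $y$ at which \eqref{eq:EL} holds and $\rho(y)\le Ma^{-3}$. At this point $J\le L_0(M)/2$, and every point of $B_a(z_0e_3)$ is within distance $4a$ of $y$. Thus
\[
\frac{\rho(B_a(z_0e_3))}{4a}\le\Phi(y)\le A'(\rho(y))+\frac{L_0(M)}2\le Ca^{-3(\gamma_1-1)}.
\]
In other words,
\begin{equation}\label{eq:smallmass}
\sup_{z_0\in\R}\rho(B_a(z_0e_3))\le C\kappa^\eta,\qquad\eta=\frac{4-3\gamma_1}2\in\left(0,\frac12\right).
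\end{equation}

\emph{Step 3: contradiction.} We apply \eqref{eq:D1} with this value of $a$. If $r+s\le a$, then $\Theta(x,s)\subset B_a(ze_3)$. Hence \eqref{eq:smallmass} and \eqref{eq:Wlower} give
\[
D_\rho(s)\le Cs\left(\kappa^{\eta/4}(W/\kappa)^{1/2}+\kappa^{-1/2}\right)\le Cs\,\kappa^{\eta/4}(W/\kappa)^{1/2}.
\]
By \eqref{eq:Wmiddle},
\[
\kappa W\le C\kappa+C\,|\log\kappa|\,\kappa^{\eta/4}(\kappa W)^{1/2},
\]
so that $\kappa W\le C|\log\kappa|^2\kappa^{\eta/2}$. For $\kappa$ smaller than some $\kappa_0>0$ this contradicts \eqref{eq:Wlower}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We have $e>-\infty$ by Corollary~\ref{cor:coercive}. Under (a)--(d), Propositions~\ref{prop:mu} and~\ref{prop:compact} give $e<0$ and $\Min\neq\emptyset$. Let $\rho\in\Min$. Since $\mu>0$, Lemma~\ref{lem:EL} gives $\int\rho=M$. Since $\rho\in L^1\cap L^\infty$, the potential $\Phi$ is of class $C^1$ and tends to zero at infinity. By \eqref{eq:EL}, $\rho$ vanishes outside the compact set $\{\Phi\ge\mu\}$.

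\emph{Regularity.} We claim that $J(0+)<\infty$. Otherwise \eqref{eq:EL} would force $\rho$ to vanish near the axis. Then $L(m(s))=0$ for small $s$, and $J$ would be bounded, a contradiction. Hence $\Phi-J-\mu$ is continuous in $\R^3$, and so is $\rho$.

Let $A^*(u)=\sup_{s\ge0}(su-A(s))$. This function is of class $C^1$ on $\R$, with derivative $(A')^{-1}(u_+)$, and \eqref{eq:EL} gives $P(\rho)=A^*(\Phi-J-\mu)$. Differentiation yields \eqref{eq:steady} for $r>0$. The function $\rho L(m)r^{-3}$ is integrable, because $\rho$ is bounded with compact support and $J(0+)<\infty$. As $P(\rho)$ is bounded and the axis has codimension two, \eqref{eq:steady} holds in the sense of distributions in $\R^3$. Moreover $\operatorname{div}(\rho v_\rho)=0$ and $\operatorname{div}(\rho v_\rho\otimes v_\rho)=-\rho L(m)r^{-3}e_r$, so $(\rho,v_\rho)$ solves \eqref{eq:EP}.

If $L(m)\le Cm^2$, then $m(r)\le Cr^2$ shows that $\omega=\sqrt{L(m)}/r^2$ is bounded. In this case $J'(r)=-r\omega^2\to0$ as $r\to0$. So $J(|x'|)$ and $P(\rho)$ are of class $C^1$ in $\R^3$, and \eqref{eq:steady} holds everywhere, its last term being zero on the axis.

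\emph{Symmetry.} By Lemma~\ref{lem:polar} and minimality, for every $h$ the function $\rho-\bar\rho$ does not change sign on $\{z<h\}$. Its integral over this half-space is $\rho(\{z<h\})-\rho(\{z>h\})$. Translate $\rho$ so that this difference vanishes for $h=0$. Then $\rho$ is even in $z$. For $h>0$ we get $\rho(x',z)\ge\rho(x',2h-z)$ whenever $z<h$, which is the asserted monotonicity.
\end{proof}

\begin{corollary}\label{cor:strong}
Under any of \textup{(a)--(d)}, the convergence in Proposition~\ref{prop:compact} is strong in $L^1\cap L^\gamma$, along a further subsequence.
\end{corollary}
\begin{proof}
The function $A'(\rho)$ is bounded with compact support, and $U(\rho_k)\to U(\rho)$. Therefore
\[
\int\left[A(\rho_k)-A(\rho)-A'(\rho)(\rho_k-\rho)\right]\to0 .
\]
The integrand is nonnegative, so along a subsequence it tends to zero a.e. By strict convexity, $\rho_k\to\rho$ a.e. Since $\int\rho_k\le M=\int\rho$ and $U(\rho_k)\to U(\rho)$, Scheff\'e's lemma gives $\rho_k\to\rho$ and $A(\rho_k)\to A(\rho)$ in $L^1$. Convergence in $L^\gamma$ now follows from \eqref{eq:A} and the generalized dominated convergence theorem.
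\end{proof}

\section{The time-dependent problem}\label{sec:dynamics}

\subsection{The kinetic energy of a state}

The azimuthal kinetic energy is smallest when the angular momentum increases outwards. This is the principle behind Rayleigh's criterion \cite{Tas}, and we need it in the following form. For a state $(\rho,v)$ we write $v_\varphi=v\cdot e_\varphi$, so that $\ell=rv_\varphi$.

\begin{lemma}\label{lem:kinetic}
Let $(\rho,v)$ be a state of mass $\lambda M$ with $j_{\rho,v}(q)\ge(1-\delta)\sqrt{L(Mq)}$, where $0\le\delta<1$. Put $\sigma(x',z)=\rho(x',\lambda z)$. Then $\sigma\in\K$, and for every $s>0$
\[
\Delta(s):=\frac1\lambda\int_{\{r<s\}}\rho\,\ell^2-(1-\delta)^2\Lambda(m_\sigma(s))\ge0 .
\]
Moreover,
\begin{gather}
\frac1{2\lambda}\int\rho\,v_\varphi^2=(1-\delta)^2\,T(\sigma)+\int_0^\infty\Delta(s)\,\frac{\dd s}{s^3},\label{eq:kinetic}\\
0\le\frac1\lambda\int_{\{r<s\}}\rho\,\ell-(1-\delta)\int_0^{m_\sigma(s)}\sqrt L\le\left(M\Delta(s)\right)^{1/2}.\label{eq:moment}
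\end{gather}
\end{lemma}
\begin{proof}
The measure $\lambda^{-1}\rho\dd x$ has total mass $M$, and it gives mass $m_\sigma(s)$ to the cylinder $\{r<s\}$. Let $i$ be the nondecreasing rearrangement, on $(0,m_\sigma(s))$, of the restriction of $\ell$ to this cylinder. Restriction can only decrease the measure of the sublevel sets of $\ell$. Hence
\[
i(m)\ge j_{\rho,v}(m/M)\ge i_0(m):=(1-\delta)\sqrt{L(m)}\ge0 .
\]
It follows that $\Delta(s)=\int(i^2-i_0^2)\ge\int(i-i_0)^2\ge0$. The middle term of \eqref{eq:moment} is $\int(i-i_0)$, so \eqref{eq:moment} is the Cauchy--Schwarz inequality. Finally, \eqref{eq:kinetic} follows from \eqref{eq:T} and
\[
\frac12\int\rho\,v_\varphi^2=\int_0^\infty\left(\int_{\{r<s\}}\rho\,\ell^2\right)\frac{\dd s}{s^3}.
\]
In particular $T(\sigma)<\infty$. Since $\int\sigma=M$ and $U(\sigma)=U(\rho)/\lambda$, we have $\sigma\in\K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nocollapse}]
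Let $M$ be the mass and $L(m)=(c_1m/M)^2$. At every time, Lemma~\ref{lem:kinetic} applies with $\lambda=1$ and $\delta=0$, and gives $T(\rho)\le\frac12\int\rho|v|^2$. By \eqref{eq:coercive}, the quantity $X=\frac12\int\rho|v|^2+U(\rho)$ satisfies
\[
X\le\mathcal E(\rho(0),v(0))+C(1+X)^{3/4}.
\]
Hence $X$, $T$ and $W$ are bounded uniformly in time. The bound on $m_\rho$ is given by Lemma~\ref{lem:axis}.
\end{proof}

\subsection{Nonlinear stability}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let $(\rho_k,v_k)$ be states satisfying \eqref{eq:close} with $\delta=\delta_k\to0$. It is enough to show that the left-hand side of \eqref{eq:dist} tends to zero along a subsequence. Define $\lambda_k\to1$, $\sigma_k$ and $\Delta_k$ as in Lemma~\ref{lem:kinetic}.

\emph{Step 1: the densities.} A change of variables gives $U(\rho_k)=\lambda_kU(\sigma_k)$ and $W(\rho_k)=(1+o(1))W(\sigma_k)$. Put
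\[
X_k=\frac12\int\rho_k\,|v_k-v_{k,\varphi}e_\varphi|^2+\lambda_k\int_0^\infty\Delta_k(s)\,\frac{\dd s}{s^3}\ge0 .
\]
By \eqref{eq:kinetic},
\[
e+\delta_k\ge\mathcal E(\rho_k,v_k)=X_k+\lambda_k(1-\delta_k)^2T(\sigma_k)+\lambda_kU(\sigma_k)-(1+o(1))W(\sigma_k).
\]
Together with \eqref{eq:coercive}, this shows that $U(\sigma_k)$, $T(\sigma_k)$ and $W(\sigma_k)$ are bounded. Hence $X_k+E(\sigma_k)\le e+o(1)$. So $(\sigma_k)$ is a minimizing sequence and $X_k\to0$.

By Corollary~\ref{cor:strong}, up to a subsequence and to vertical translations, $\sigma_k\to\rho_*\in\Min$ in $L^1\cap L^\gamma$, and $T(\sigma_k)\to T(\rho_*)$. As $\lambda_k\to1$, we also have $\rho_k\to\rho_*$ in $L^1\cap L^\gamma$. Write $v_*=v_{\rho_*}$. By \eqref{eq:kinetic} and $X_k\to0$,
\begin{equation}\label{eq:norms}
\int\rho_k|v_k|^2\to2T(\rho_*)=\int\rho_*|v_*|^2 .
\end{equation}

\emph{Step 2: the velocities.} Let $\ell_*(r)=\sqrt{L(m_{\rho_*}(r))}$, a bounded continuous function. Along a subsequence $\Delta_k(s)\to0$ for a.e.\ $s$, while $m_{\sigma_k}\to m_{\rho_*}$ uniformly. The definition of $\Delta_k$ and \eqref{eq:moment} give, for a.e.\ $s$,
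\[
\int_{\{r<s\}}\rho_k\,\ell_k^{\,n}\to\int_0^{m_{\rho_*}(s)}L^{n/2}=\int_{\{r<s\}}\rho_*\,\ell_*^{\,n},\qquad n=0,1,2 .
\]
Since $\ell_k\ge0$ almost everywhere with respect to $\rho_k\dd x$, these are distribution functions of positive measures on $(0,\infty)$. The measures therefore converge vaguely. Expanding the square, we obtain
\[
\int\chi(r)\,\rho_k\,(\ell_k-\ell_*)^2\to0\qquad\text{for every }\chi\in C_c((0,\infty)).
\]
Moreover $\sqrt{\rho_k}\to\sqrt{\rho_*}$ in $L^2$, the field $v_*$ is bounded away from the axis, and the meridian components of $\sqrt{\rho_k}\,v_k$ tend to zero in $L^2$ because $X_k\to0$. It follows that $\sqrt{\rho_k}\,v_k\to\sqrt{\rho_*}\,v_*$ in $L^2(\{1/n<r<n\})$ for every $n$. By \eqref{eq:norms}, the convergence holds in $L^2(\R^3)$.

The last assertion of the theorem follows because admissible solutions preserve \eqref{eq:close}.
\end{proof}

We close with three comments on the hypotheses.

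\begin{enumerate}[label=(\arabic*)]
\item A lower bound on the angular momentum near the axis is needed for the energy to be bounded below. If $P(s)=s^\gamma$ with $\gamma<4/3$ and $L=0$ on $[0,m_0]$, then \eqref{eq:scaling}, applied to a density of mass $m_0$ with $\lambda\to0$, gives $e=-\infty$. This is why \eqref{eq:close} measures the perturbation of $j_{\rho,v}$ in relative terms. When $L(m)/m^2$ has a finite limit at $0$, the condition is met by all uniformly small relative perturbations of the density and of the angular velocity.
\item The smallness of $\kappa$ in case (a) refers to the angular momentum. The stars are not small perturbations of a fixed star at rest: by \eqref{eq:Wlower}, their gravitational energy is at least $c/\kappa$ in absolute value.
\item Axial symmetry is essential for \eqref{eq:intro-key}. Without it, a clump away from the axis can contract to a point while $T$ remains bounded, and $E$ is unbounded below for $\gamma<4/3$. Nothing is claimed here about non-axisymmetric perturbations, to which rapidly rotating stars are expected to be sensitive \cite{Tas}.
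\end{enumerate}

\end{document}
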